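\documentclass[a4paper]{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{indentfirst}

\newtheorem*{mainthm}{Main Theorem}
\newtheorem{lemma}{Lemma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title{\textbf{The Maximum Number of Collisions of Three Hard Balls
with Unequal Masses}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\textbf{Abstract}} {\small{\ Three elastic balls on a line,
with the lightest in the middle, collide at most
$n=\lceil\pi/\theta\rceil$ times, where $\theta$ is an explicit
function of the masses. We prove that in any dimension $d\ge2$ the
maximum number of collisions, over all radii and initial conditions,
is $n+1$ or $n+2$. It is exactly $n+1$ whenever $n\ge6$, and whenever
the ratio of the two largest masses is at most $4/3$. For equal masses
this gives the four-collision bound of Murphy and Cohen, with no
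assumption on the radii.}}

\section{Introduction}
Let three hard balls with masses $m_1\le m_2\le m_3$ and positive radii
move in $\mathbb{R}^d$. They travel with constant velocities between
collisions. A collision reverses the component of the relative velocity
along the line of centers and conserves momentum. As usual, only
trajectories whose collisions involve one pair at a time are admitted,
and a grazing contact is not counted. We ask how many collisions can
occur.

On a line the answer is classical. With the lightest ball in the
middle, the system is a billiard in a plane wedge of angle
$$
\theta=\arccos\sqrt{\frac{m_2m_3}{(m_1+m_2)(m_1+m_3)}}\le\frac{\pi}{3},
$$
and unfolding the wedge gives the maximum $\lceil\pi/\theta\rceil$; see
\cite{Red04}. A similar unfolding works for three point particles in
any dimension \cite{FKM17,Gas20}. It fails for balls of positive radii:
three identical balls in the plane can collide four times, although
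$\pi/\theta=3$. Sandri, Sullivan and Norem \cite{SSN64} conjectured in
1964 that a fifth collision is impossible, and Murphy and Cohen
\cite{MC93} proved this in 1993. The history is told in \cite{MC00}.

For $\nu$ balls with arbitrary masses and radii, Burago, Ferleger and
Kononenko \cite{BFK98} obtained the bound
$$
\left(32\sqrt{\frac{m_{\max}}{m_{\min}}}\,
\frac{r_{\max}}{r_{\min}}\,\nu^{3/2}\right)^{\nu^2}.
$$
Later work has concentrated on the growth in $\nu$ for identical balls,
which is at least exponential \cite{BI21,Qiu26}. For three balls the
bound above exceeds $10^{19}$ and depends on the radii. To our
knowledge, the true maximum in dimension $d\ge2$ has not been
determined for any three unequal masses. Our result is the following.

\begin{mainthm}
Let $d\ge2$ and $n=\lceil\pi/\theta\rceil$. Let $N$ be the maximum
number of collisions of three balls of masses $m_1\le m_2\le m_3$ in
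$\mathbb{R}^d$, taken over all radii and all initial conditions. Then
$$n+1\le N\le n+2.$$
If $\theta<\frac{\pi}{5}$ or $m_3\le\frac43m_2$, then $N=n+1$.
\end{mainthm}

\noindent{\it Remark.} Since
$\tan^2\theta=m_1(m_1+m_2+m_3)/(m_2m_3)$, the condition $\theta<\pi/5$
holds whenever $m_1\le m_2/5$. The second condition gives $N=4$ for
equal masses, and $N=5$ for masses that are nearly but not all equal.
Collinear motions give $n$ collisions for any radii, so under either
condition the maximum for prescribed radii is $n$ or $n+1$. The theorem
leaves one range undecided: if $n\in\{4,5\}$ and $m_3>\frac43m_2$, we
do not know whether $n+2$ collisions can occur.

As in Chen \cite{Che07}, who treated balls on a line, we regard
collisions as moves of a numbers game on the relative velocities. Here
the weights of the game depend on the changing shape of the triangle of
centers. Two balls can meet again only if a collision with the third
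ball turns them from receding to approaching. We call such a collision
a push. Each push will be {\it early}, or {\it late}, or both, and the
convexity of weighted Fermat--Torricelli lengths will show that an
early push cannot come after a late one. With equal masses every push
is both early and late. There is then at most one push, and hence at
most four collisions. With unequal masses the same convexity leaves
only a few possible patterns of pushes.

\section{Proof of the Main Theorem}

\paragraph{The numbers game.}
Throughout, $i,j,k$ is an arrangement of $1,2,3$. Let $x_i$ and $v_i$
be the center and the velocity of ball $i$, and let $\varphi_i$ be the
angle at $x_i$ of the triangle of centers. Put
$$
w_{ij}=\frac{d}{dt}|x_i-x_j|,\qquad
\kappa_{ik}=\frac{2m_k}{m_i+m_k}<2.
$$
A pair {\it approaches} if its $w$ is negative and {\it recedes} if it
is positive. Superscripts $-$ and $+$ denote values just before and
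just after a collision. By convexity of distance, no $w_{ij}$ decreases
during free flight. In a collision of $i$ and $k$ with
$u=-w_{ik}^->0$, and with $e$ the unit vector from $x_k$ towards $x_i$,
\begin{equation}\label{law}
v_i^+=v_i^-+\kappa_{ik}ue,\qquad v_k^+=v_k^--\kappa_{ki}ue.
\end{equation}
Therefore
\begin{equation}\label{game}
w_{ik}^+=u,\qquad w_{ij}^+=w_{ij}^-+\kappa_{ik}u\cos\varphi_i,\qquad
w_{kj}^+=w_{kj}^-+\kappa_{ki}u\cos\varphi_k.
\end{equation}

For the upper bounds we forget the radii. We allow three points to move
freely except at finitely many times, at each of which the points are
distinct and one approaching pair obeys (\ref{law}). Any part of a
hard ball trajectory with finitely many collisions is such a motion,
and so is the time reversal of such a motion. If the times and the
colliding pairs are fixed, the admissible initial states form an open
set, and they are mapped homeomorphically onto open sets of states
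before and after each collision. After a small perturbation we may
therefore assume that, just before and just after every collision, the
points are not collinear and
$$w_{ij}\ne0,\qquad w_{ij}\ne w_{ik}\cos\varphi_i\qquad
\text{for all }i,j,k.$$

A collision of $i$ and $k$ is a {\it push of type $kij$}, with {\it
middle} $i$, if $w_{ij}^->0>w_{ij}^+$: ball $k$ pushes ball $i$ towards
ball $j$. This forces $\varphi_i>\pi/2$. A triangle has at most one
obtuse angle, so a push has only one type, and {\it the number of
approaching pairs never increases}. Between two collisions of a pair
there must be a push that makes this pair approach. Hence a motion with
$D$ pushes has at most $D+3$ collisions. We must prove $D\le n-1$, and
$D\le n-2$ under either condition of the theorem.

To a push of type $kij$ we attach the positive numbers
$$
\delta=\pi-\varphi_i<\frac{\pi}{2},\qquad s=\cos\delta,\qquad
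p=\frac{w_{ij}^-}{u},\qquad q=-\frac{w_{ij}^+}{u}.
$$
Primes and subscripts will indicate the push to which they belong. By
(\ref{game}),
\begin{equation}\label{sum}
p+q=\kappa_{ik}s<2s.
\end{equation}
The push is {\it early} if $p<s$ and {\it late} if $q<s$. Our
perturbation ensures $p,q\ne s$. By (\ref{sum}), every push is early or
late, and it is both if $m_k\le m_i$. Time reversal preserves the type
and $\delta$, and exchanges $p$ with $q$.

\paragraph{Monotone quantities.}
Let $T$ be an auxiliary triangle with sides
$\omega_1,\omega_2,\omega_3$ and opposite angles
$\alpha_1,\alpha_2,\alpha_3$. The identity
$\omega_k=\omega_j\cos\alpha_i+\omega_i\cos\alpha_j$ gives
\begin{equation}\label{proj}
\frac{\omega_k}{\omega_j}\ge\cos\alpha_i\quad\text{if }
\alpha_j\le\frac{\pi}{2},\qquad
\frac{\omega_k}{\omega_j}\ge2\cos\alpha_i\quad\text{if }
\alpha_j\le\alpha_i.
\end{equation}

At a collision, let $z$ minimize $\sum_l\omega_l|x_l-z|$. We recall the
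classical solution of this weighted Fermat--Torricelli problem (see
\cite{ST08}). The point $z$ is unique and lies in the closed triangle
of centers. For $x_l\ne z$ put $F_l=\omega_l(x_l-z)/|x_l-z|$, and if
$z=x_i$ put $F_i=-F_j-F_k$. The condition for a minimum is
\begin{equation}\label{forces}
F_1+F_2+F_3=0,\qquad |F_l|\le\omega_l\quad(l=1,2,3).
\end{equation}
By the law of cosines, $z=x_i$ if and only if
$\varphi_i\ge\pi-\alpha_i$. If $z$ is not a vertex, the angle
$x_izx_k$ equals $\pi-\alpha_j$. Define
$$P^\pm=\sum_l(F_l,v_l^\pm).$$

\begin{lemma}\label{fermat}
{\rm(a)} The value of $P^+$ at a collision is at most the value of
$P^-$ at the next one.

{\rm(b)} At a push of type $kij$ with $\alpha_i\ge\delta$,
$$P^-=u(p\omega_j-\omega_k),\qquad P^+=u(\omega_k-q\omega_j).$$

{\rm(c)} Suppose $P^-\ge0>P^+$ at a collision of $i$ and $k$. Assume
either that $\alpha_j\le\pi/2$, or that $\omega_i=\omega_k$,
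$m_i\le m_k$ and $\varphi_i\le\pi/2$. Then the collision is a push, and
its middle $l$ satisfies $\alpha_l\ge\delta$.
\end{lemma}

\begin{proof}
(a) Any triple $G$ satisfying (\ref{forces}) has
$$
\sum(G_l,x_l)=\sum(G_l,x_l-z)\le\sum\omega_l|x_l-z|=\sum(F_l,x_l).
$$
Apply this at two successive collisions, with positions $x$ and
$x+tv$ and triples $F$ and $F'$. Adding the two inequalities gives
$t\sum(F'_l-F_l,v_l)\ge0$.

(b) If $z=x_i$, then $P^\pm=\omega_jw_{ij}^\pm+\omega_kw_{ik}^\pm$.

(c) Suppose $z\ne x_i,x_k$. Let $\beta_i\le\varphi_i$ and
$\beta_k\le\varphi_k$ be the angles at $x_i$ and $x_k$ of the triangle
$x_izx_k$. Then $\beta_i+\beta_k\le\alpha_j$, and
$$
P^+-P^-=u(\kappa_{ik}\omega_i\cos\beta_i+\kappa_{ki}\omega_k\cos\beta_k).
$$
Under the first assumption both cosines are nonnegative. Under the
second, $\cos\beta_i\ge0$, $\cos\beta_i+\cos\beta_k\ge0$ and
$\kappa_{ik}\ge\kappa_{ki}$. In both cases $P^+\ge P^-$, a
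contradiction. So $z$ is $x_i$ or $x_k$. If $z=x_i$, the formula in the
proof of (b) gives $w_{ij}^->0>w_{ij}^+$, and
$\varphi_i\ge\pi-\alpha_i$. The case $z=x_k$ is the same.
\end{proof}

Say that a push of type $kij$ {\it releases} $T$ if $\alpha_i\ge\delta$
and $\omega_k\ge q\omega_j$. Then $P^+\ge0$. Suppose the next push has
type $k'i'j'$ and $\alpha_{i'}\ge\delta'$. If $T$ is not obtuse, or if
no collision lies between the two pushes, Lemma \ref{fermat} gives
\begin{equation}\label{rule}
p'\ge\omega_{k'}/\omega_{j'}.
\end{equation}
For non-obtuse $T$, nonnegativity of $P$ also survives any push whose
middle $l$ has $\alpha_l<\delta$.

\paragraph{Consecutive pushes.}
We now apply (\ref{rule}) to suitable triangles.

\begin{lemma}\label{two}
Let $A$, of type $kij$, and $A'$ be consecutive pushes.

{\rm(a)} If $A'$ has middle $i$, then it has type $jik$ and $p'q\ge1$.

{\rm(b)} If $A$ is late and the type of $A'$ ends in $i$, then
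$p'\ge s'/\sin\delta$.

{\rm(c)} If $A'$ is early and has middle $j$, then
$$
\delta'>\delta,\qquad q>\cot\delta',\qquad q\sin\delta'>s,\qquad
\sin\delta'>\min\left(\frac{1}{\sqrt2},\frac1q\right).
$$
In particular, $\sin\delta'>1/\kappa_{ik}>1/2$.

{\rm(d)} If $A$ is late, then $A'$ is not early.
\end{lemma}

\begin{proof}
The pair $\{i,k\}$ recedes from $A$ until $A'$, so it is not the pair
colliding at $A'$. Thus the type of $A'$ is $jik$, $ijk$, $kji$ or
$jki$.

(a) Use the triangle with $\alpha_i=\pi/2$ and $\omega_k=q\omega_j$.

(b) Let the type be $k'i'i$. Take $\alpha_i=\delta$ and
$\alpha_{i'}=\max(\delta',\pi/2-\delta)$. This triangle is not obtuse,
and $A$ releases it by (\ref{proj}). Since
$\pi/2-\delta'\le\alpha_{k'}\le\pi/2$, we get
$p'\ge\sin\alpha_{k'}/\sin\delta\ge s'/\sin\delta$.

(c) Take the non-obtuse triangle with $\alpha_j=\delta'$ and
$\alpha_i=\max(\delta,\pi/2-\delta')$. If $A$ released it, then
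(\ref{rule}) and (\ref{proj}) would give $p'\ge s'$. Hence
$$
2s>q>\frac{\omega_k}{\omega_j}=\frac{\sin\alpha_k}{\sin\delta'},\qquad
\alpha_k=\min\left(\frac{\pi}{2},\pi-\delta-\delta'\right).
$$
Here $\sin\alpha_k\ge\max(s,s')$, which gives the second and third
inequalities. If $\delta+\delta'\le\pi/2$, then $q\sin\delta'>1$, so
$2s\sin\delta'>1\ge2s\sin\delta$ and $\delta'>\delta$. If
$\delta+\delta'>\pi/2$, then $\alpha_i=\delta$, and (\ref{proj}) forces
$\delta'>\delta$. In that case $\delta'>\pi/4$.

(d) In the four cases, use (a), the third inequality of (c), or (b).
\end{proof}

A push that is not early is late. By induction, {\it no early push
occurs after a late one}. In particular, at most one push is both early
and late. If $n=3$, the masses are equal, so $D\le1=n-2$. From now on
let $n\ge4$.

\begin{lemma}\label{alone}
Suppose only one pair approaches after a push $A$ of type $kij$, and
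the next push $A'$ has a different middle. Then $A'$ is the very next
collision and has type $ijk$. Moreover, $A$ is not late, and $q>1$ or
$\delta'>\pi/3$.
\end{lemma}

\begin{proof}
The next collision is between $i$ and $j$. It is a push, since
otherwise no pair would approach after it. This proves the first claim.

Take $\alpha_j=\delta'$ and $\alpha_i=\max(\delta,\pi-2\delta')$. Then
$\alpha_k\le\alpha_j$, so $\omega_i/\omega_k\ge2s'>p'$. By
(\ref{rule}), $A$ does not release this triangle, that is,
$q>\omega_k/\omega_j$. If $\alpha_i=\pi-2\delta'$, this ratio is $1$.
Otherwise $\alpha_i=\delta>\pi-2\delta'$. Then (\ref{proj}) gives
$q>s$ and, since $q<2s$, also $\delta'>\delta$. Hence $\delta'>\pi/3$.
\end{proof}

A {\it chain} is a sequence of pushes with a common middle and
alternating types such that $p_{r+1}q_r\ge1$ for all $r$. By Lemma
\ref{two}(a), consecutive pushes with a common middle form a chain. Put
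$$
\tau=\frac{\pi}{n},\qquad c=4\cos^2\tau,\qquad
h=\left\lceil\frac n2\right\rceil-1.
$$

\begin{lemma}\label{chain}
{\rm(a)} A chain has length at most $n-2$, and at most $2$ if its
middle is $2$.

{\rm(b)} If its last push is not late, or its first push is not early,
its length is at most $h$.

{\rm(c)} In a chain of length $n-2$ we have $s_r\ge1/2$ for all $r$. If
also $n\ge6$, then $s_r\ge5/6$ for $2\le r\le n-3$, and one of the last
two pushes has $\delta\le\pi/6$.
\end{lemma}

\begin{proof}
Let $i$ be the middle. The product $\kappa_{ij}\kappa_{ik}$ is largest
for $i=1$, where it equals $4\cos^2\theta\le c$. For a push of type
$kij$, let $\hat p,\hat q$ be $p,q$ multiplied by
$\sqrt{\kappa_{ij}/\kappa_{ik}}$. Then
$$\hat p_r+\hat q_r\le2s_r\cos\tau,\qquad \hat p_{r+1}\hat q_r\ge1.$$
Put $U_r=\sin r\tau/\sin(r+1)\tau=\cos\tau-\sin\tau\cot(r+1)\tau$. If
$r<n$ and $\hat p_r\ge U_{r-1}$, then
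$$
0<\hat q_r\le2\cos\tau-U_{r-1}=\frac{\sin(r+1)\tau}{\sin r\tau}.
$$
So $r+1<n$, and $\hat p_{r+1}\ge U_r$ if the chain continues. Starting
from $U_0=0$, we find that the length $\ell$ is at most $n-2$ and that
$\hat p_r\ge U_{r-1}$. Symmetrically, $\hat q_r\ge U_{\ell-r}$. Since
$\kappa_{21}\kappa_{23}<2$, for the middle $2$ we may replace $n$ by
$4$. This proves (a).

If the last push is not late, then $\hat p_\ell<\hat q_\ell$. So
$U_{\ell-1}<\cos\tau$, which means $\ell\tau<\pi/2$. This and time
reversal prove (b).

For $\ell=n-2$, the inequality $2s_r\cos\tau\ge U_{r-1}+U_{\ell-r}$
reads
$$
1-s_r\le\frac{\sin^2\tau}{2\cos\tau\,\sin r\tau\,\sin(r+1)\tau}.
$$
The right side is symmetric under $r\mapsto n-1-r$ and decreases
towards the center. It equals $1/c\le1/2$ at $r=1$ and $1/(c(c-1))$ at
$r=2$. If $n\ge6$, then $3\le c<4$ and the latter value is at most
$1/6$.

Finally, let $n\ge6$ and suppose $s_{\ell-1},s_\ell<\sqrt3/2$. Then
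$$
\frac{\sqrt3}{2}>\frac{\hat p_{\ell-1}+\hat q_{\ell-1}}{2\cos\tau}
\ge\frac{U_{n-4}+1/\hat p_\ell}{2\cos\tau}
>\frac{c-2}{c-1}+\frac{2}{\sqrt3\,c}.
$$
The last expression increases on $[3,4]$ and exceeds $0.88$ at $c=3$.
This is a contradiction.
\end{proof}

\paragraph{The possible patterns.}
Call a push of type $123$, $132$ or $231$ {\it light}. Such a push is
both early and late, so there is at most one. Every other push has
middle $1$ or type $321$. Below, $L$ denotes a light push, $C$ a push
of type $321$, and $X,X'$ nonempty runs of pushes with middle $1$.

Cut the sequence of pushes into maximal {\it blocks} with a common
middle. If there is at most one block, then $D\le n-2$.

Suppose there are two blocks. A block with middle $3$ is a single light
push. A block with middle $2$ is $L$, or $C$, or a pair $Y$ consisting
of both in some order. So if neither middle is $1$, then $D=2\le n-2$.
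Otherwise one block is $X$. If the other contains a light push, then
$X$ has length at most $h$, because pushes before $L$ are not late and
pushes after $L$ are not early. Since $h+1\le n-2$, only the patterns
$YX$ and $XC$ remain, up to time reversal.

Suppose there are at least three blocks. Between two consecutive pushes
the number of approaching pairs is $2$ or $1$. Call a passage from one
block to the next {\it forward} if this number is $1$ throughout, and
{\it backward} if it is $2$ throughout. Since the number never
increases, the backward passages come first, then at most one passage
of neither kind, then the forward ones. By Lemma \ref{alone}, a forward
passage starts at a push that is not late. By time reversal, a backward
passage ends at a push that is not early, and this push and all later
ones are late. So the two kinds cannot both occur. Reversing time if
necessary, we may assume that every passage except possibly the first
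is forward.

Then no push before the last block is late, so none of them is light.
At most one of them has type $321$, since only a light push can make
the pair $\{2,3\}$ approach again. A forward passage leads from $C$ to
a push of type $213$, and from a push with middle $1$ to a light push.
The pattern is therefore
$$XCX',\qquad CX'L\ldots,\qquad\text{or}\qquad XCX'L\ldots,$$
where the dots stand for the rest of the last block. In each pattern
$C$ is early. Let $A$ be the last push of $X$ and $A'$ the first push
of $X'$. Their parameters are written without and with primes.

\begin{lemma}\label{join}
In the patterns beginning with $XCX'$, the push $A$ has type $312$, and
$X$ followed by $X'$ is a chain.
\end{lemma}

\begin{proof}
Suppose $A$ has type $213$. Between $A$ and $C$ there is at most one
collision, and it involves balls $1$ and $3$. Assume first that it
occurs with $\varphi_1\ge\pi/2$. It is not a push, so
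$w_{12}^+,w_{13}^+>0$. For the triangle with $\alpha_1=\pi/2$ and
$\alpha_2=\delta_C$ we have $z=x_1$ and hence $P^+>0$. Lemma
\ref{fermat} gives $p_C\ge\omega_3/\omega_1=s_C$, although $C$ is
early.

Otherwise take $\alpha_1=\delta$ and
$\alpha_2=\max(\delta_C,\pi-2\delta)$. Then $\alpha_3\le\alpha_1$, so
$\omega_2/\omega_3\ge2s>q$, and $A$ releases this triangle. If
$\alpha_2=\pi-2\delta$, then $\omega_1=\omega_3$. If not, the triangle
is acute. In either case Lemma \ref{fermat}(c) shows that $P$ stays
nonnegative until $C$. Again $p_C\ge\omega_3/\omega_1\ge s_C$, a
contradiction.

So $A$ has type $312$, and we know that $A'$ has type $213$. Take
$\alpha_1=\pi/2$ and $\omega_3=q\omega_2$. The push $A$ releases this
triangle. By Lemma \ref{two}(c), $\cot\alpha_2=q>\cot\delta_C$, so
$\alpha_2<\delta_C$. Thus $P$ stays nonnegative through $C$, and
$p'\ge\omega_2/\omega_3=1/q$.
\end{proof}

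\begin{lemma}\label{last}
In the patterns containing $CX'L$, the push $L$ is the last one, and
$\kappa_{23}>8/7$.
\end{lemma}

\begin{proof}
All pushes of $X'$ are early. By Lemma \ref{two}(c), $s'<s_C$ and
$\sin\delta'>1/\kappa_{23}$. If $s'\le1/2$, then $q'<1$, and a second
push of $X'$ would have $p>1$ and would not be early. In that case $X'$
consists of $A'$ alone, and Lemma \ref{two}(c) applies to $A'$ and $L$.
Thus
\begin{equation}\label{weak}
s'\le1/2\quad\Longrightarrow\quad s_L<s'<s_C.
\end{equation}

Let $\rho=\min(s_L,1/2)$. Then $\rho\le s_C$, either trivially or by
(\ref{weak}). The triangle $(\omega_1,\omega_2,\omega_3)=(\rho,1,1)$
is acute, with $\cos\alpha_2=\cos\alpha_3=\rho/2$. So
$\alpha_2=\alpha_3\ge\max(\delta_C,\delta_L)$, and $C$ releases it
because $1/\rho\ge2$. By Lemma \ref{fermat}, a push with middle $1$
could make $P$ negative only if $p\ge1$ and $q>1$, which (\ref{sum})
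forbids. As $L$ has type $123$ or $132$, we obtain $p_L\ge\rho$.

Since $p_L<s_L$, it follows that $s_L>p_L\ge1/2$, and so $q_L<1/2$. By
Lemma \ref{two}(a), the last block ends with $L$. If
$\kappa_{23}\le8/7$, then $\sin\delta'>7/8$ and $s'<1/2$. This
contradicts (\ref{weak}) and $s_L>1/2$.
\end{proof}

We have shown that, up to time reversal, $D>n-2$ is possible only for
the following patterns.
\begin{enumerate}
\item[(I)] $YX$, $CX'L$ and $XCX'L$. The pushes with middle $1$ form a
chain of length at most $h$, so $D\le h+2$.
\item[(II)] $XC$ and $XCX'$. The pushes with middle $1$ form a chain.
It must have length exactly $n-2$, and $D=n-1$.
\end{enumerate}
Since $h+2\le n-1$ for $n\ge4$, we have proved $N\le n+2$.

\paragraph{The case $\theta<\pi/5$.}
Now $n\ge6$, so $h+2\le n-2$, and only (II) has to be excluded.

Consider $XC$. The last two pushes of $X$ are late by Lemma
\ref{chain}(b), since $n-3>h$. One of them has $\delta\le\pi/6$. Choose
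the last if possible, and otherwise the one before it. The non-obtuse
triangle in the proof of Lemma \ref{two}(b) has $\alpha_1=\delta$, so
$P$ stays nonnegative through an intervening push with middle $1$ and
larger $\delta$. That proof therefore gives
$p_C\ge s_C/\sin\delta\ge2s_C$, contradicting (\ref{sum}).

Consider $XCX'$. Here $X$ has length at most $h$, so $X'$ has length at
least $n-2-h\ge2$. By Lemma \ref{chain}(c), $s'\ge5/6$. Lemma
\ref{two}(c) for $A$ and $C$ gives $\delta_C>\pi/6$, hence
$q_C<\sqrt3$. If $A'$ were early, the same lemma for $C$ and $A'$ would
give $\sin^2\delta'>1/3$, whereas $\sin^2\delta'\le11/36$. So $A'$ is
not early. Hence $X'$ has length at most $h$, and $X$ has length at
least $2$.

The chain inequality and (\ref{sum}) now give $p>1/2$ and $q<3/2$ for
the push $A$. By Lemma \ref{two}(c), $\sin\delta_C>2/3$, and so
$q_C<2\sqrt5/3<3/2$. Take the triangle
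$$
\omega_1=2,\qquad\omega_3=3,\qquad
\omega_2=3s'+\sqrt{9s'^2-5}\ge\frac{5+\sqrt5}{2}.
$$
It has $\alpha_1=\delta'$, and $\alpha_2$ is obtuse because
$\omega_2^2>13$. Thus $C$ releases it. No collision lies between $C$
and $A'$, so (\ref{rule}) gives $p'\ge\omega_2/3$. Consequently
$$
q'<s'-\sqrt{s'^2-\tfrac59}\le\frac{5-\sqrt5}{6}<\frac12.
$$
The second push of $X'$ would then have $p>2$, which is impossible.
Hence $D\le n-2$.

\paragraph{The case $m_3\le\frac43m_2$.}
Now $\kappa_{23}\le8/7$. Lemma \ref{last} excludes $CX'L$ and $XCX'L$.

Consider $YX$. The two pushes of $Y$ have $p+q\le s$ and
$p+q\le\frac87s$, in some order, and they form a chain. It follows that
the second of them, say $B$, has $s_B>7/8$ and $q_B<1/7$. So $B$ is
late and $\delta_B<\pi/6$. If the next push has type $312$, Lemma
\ref{two}(b) contradicts (\ref{sum}). If it has type $213$, then $B$
has type $321$ and releases the right triangle
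$(\omega_1,\omega_2,\omega_3)=(\sqrt5,2,1)$. By (\ref{rule}) the next
push has $p\ge2$, which is again impossible.

Consider $XC$ in (II). The last push of $X$ is late because $n-2>h$,
and it has $\delta\le\pi/3$ by Lemma \ref{chain}(c). Lemma \ref{two}(b)
gives $p_C\ge2s_C/\sqrt3>\frac87s_C$, contradicting (\ref{sum}).

Consider $XCX'$ in (II). As before $\delta_C>\pi/6$, so
$q_C<\frac87\cdot\frac{\sqrt3}{2}<1$. Lemma \ref{chain}(c) gives
$\delta'\le\pi/3$. These two facts contradict Lemma \ref{alone}. Hence
$D\le n-2$, and all the upper bounds are proved.

\paragraph{A trajectory with $n+1$ collisions.}
We work in a plane and pass to a tangent cone, as in \cite{BI21}. Give
the balls the radii $\varepsilon,1,1$ and place them in mutual contact.
The angles $\varphi_2,\varphi_3$ are acute, and $\varphi_1\to\pi$ as
$\varepsilon\to0$. The centers are not collinear, so the three gaps
between the balls have independent differentials. In the kinetic energy
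metric, the walls of the pairs $\{1,2\}$ and $\{1,3\}$ meet at the
angle $\theta'$ given by $\cos\theta'=-\cos\varphi_1\cos\theta$. Since
$(n-1)\theta<\pi$, we can fix $\varepsilon$ so that $(n-1)\theta'<\pi$.

In the tangent cone, these two walls bound a wedge of angle $\theta'$.
By unfolding, the wedge has a trajectory with $n$ transversal
reflections at distinct times. Start it before its first reflection. By
independence, we may also prescribe that the gap between balls $2$ and
$3$ is initially zero and that $w_{23}>0$. By (\ref{game}), each of the
$n$ reflections increases $w_{23}$, so the third wall is not met again.

Now start the actual balls with these velocities and with the three
initial gaps multiplied by a small $\lambda>0$. As $\lambda\to0$, their
motion, with displacements and time divided by $\lambda$, converges to
the trajectory in the cone. The reflections are transversal and occur
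at distinct times, so all $n$ of them persist for small $\lambda$. At
the initial moment balls $2$ and $3$ touch and recede, so they have
just collided. The trajectory therefore has at least $n+1$ collisions.
This completes the proof.

\begin{thebibliography}{99}

\bibitem{BFK98} D.~Burago, S.~Ferleger and A.~Kononenko, Uniform
estimates on the number of collisions in semi-dispersing billiards,
{\it Ann. of Math.} 147 (1998), 695--708.

\bibitem{BI21} D.~Burago and S.~Ivanov, Examples of exponentially many
collisions in a hard ball system, {\it Ergodic Theory Dynam. Systems}
41 (2021); arXiv:1809.02800.

\bibitem{Che07} L.~Chen, Proof of Murphy--Cohen conjecture on
one-dimensional hard ball systems, {\it Chinese Ann. Math. Ser. B} 28
(2007).

\bibitem{FKM17} J.~F\'ejoz, A.~Knauf and R.~Montgomery, Lagrangian
relations and linear point billiards, {\it Nonlinearity} 30 (2017);
arXiv:1606.01420.

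\bibitem{Gas20} S.~Gasiorek, Counting collisions in an $N$-billiard
system using angles between collision subspaces, {\it SIGMA} 16 (2020),
119.

\bibitem{MC93} T.~J.~Murphy and E.~G.~D.~Cohen, Maximum number of
collisions among identical hard spheres, {\it J. Statist. Phys.} 71
(1993), 1063--1080.

\bibitem{MC00} T.~J.~Murphy and E.~G.~D.~Cohen, On the sequences of
collisions among hard spheres in infinite space, in {\it Hard Ball
Systems and the Lorentz Gas}, Springer, 2000, 29--49.

\bibitem{Qiu26} H.~Qiu, Example of exponentially many collisions of
identical hard disks in the plane, arXiv:2610.14282.

\bibitem{Red04} S.~Redner, A billiard-theoretic approach to elementary
one-dimensional elastic collisions, {\it Amer. J. Phys.} 72 (2004);
arXiv:physics/0402048.

\bibitem{SSN64} G.~Sandri, R.~D.~Sullivan and P.~Norem, Collisions of
three hard spheres, {\it Phys. Rev. Lett.} 13 (1964), 743--745.

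\bibitem{ST08} Y.~Shen and J.~Tolosa, The weighted Fermat triangle
problem, {\it Int. J. Math. Math. Sci.} (2008), Article ID 283846.

\end{thebibliography}

\end{document}
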